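\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator*{\res}{res}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fine}{\hfill\qedsymbol}
\numberwithin{equation}{section}

\begin{document}

\title[]{A two-dimensional explicit formula\\ for Goldbach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Br\"udern, Kaczorowski and Perelli found an explicit formula for the Ces\`aro-Riesz means of order $k>0$ of the Goldbach counting function. They suggested that the unweighted sum up to $N$ is the limit of a symmetrically truncated double sum of residues. We prove this for all real $N\ge\sqrt2\,e^{\pi/4}$ and disprove it for $2\le N<\sqrt2\,e^{\pi/4}$. For $N\ge4$ we also determine all real orders $k$ for which such a formula holds, and we obtain a truncated formula whose error term is best possible as a function of the height. All results are unconditional.

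\section{Introduction}

The formula of Riemann and von Mangoldt writes the number of prime powers in an interval, counted with the weight $\Lambda$, as a sum of residues. This paper concerns its analogue for pairs of prime powers in the triangle $m+n\le N$. For real $N\ge2$ and real $k$ put
\[
R(N)=\sum_{m+n=N}\Lambda(m)\Lambda(n),\qquad G_k^-(N)=\frac1{\Gamma(k+1)}\sum_{n<N}R(n)\Big(1-\frac nN\Big)^k,
\]
where $\Lambda$ and $R$ vanish off the integers. Let $G_k(N)=G_k^-(N)$ for $k\neq0$, and let $G_0(N)=G_0^-(N)+\frac12R(N)$. Throughout, $s=\sigma+it$ and $w=u+iv$. The non-trivial zeros of $\zeta(s)$ are denoted by $\rho=\beta+i\gamma$ and counted with multiplicity, and $\gamma_0$ is Euler's constant.

Assuming the Riemann Hypothesis, Fujii \cite{Fu} isolated a sum over the zeros in the asymptotics of $G_0(N)$. His error term was sharpened by Bhowmik \& Schlage-Puchta \cite{BS} and Languasco \& Zaccagnini \cite{LZ1}, and Goldston \& Suriajaya \cite{GS} gave an unconditional version. For integers $N$ and $k>1$, Languasco \& Zaccagnini \cite{LZ2} obtained
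\begin{equation}\label{LZ}
G_k(N)=\frac{N^2}{\Gamma(k+3)}-2A_k(N)+B_k(N)+O(N)
\end{equation}
(we quote the corrected form given in \cite{BKP}), where
\[
A_k(N)=\sum_\rho\frac{\Gamma(\rho)N^{\rho+1}}{\Gamma(\rho+k+2)},\qquad
B_k(N)=\lim_{T\to\infty}\sum_{|\gamma|\le T}\sum_{|\gamma'|\le T}\frac{\Gamma(\rho)\Gamma(\rho')N^{\rho+\rho'}}{\Gamma(\rho+\rho'+k+1)}.
\]
The double series converges absolutely if $k>1/2$.

Br\"udern, Kaczorowski \& Perelli \cite{BKP} expressed $G_k(N)$ as a double Mellin integral of $D(s)D(w)K_k(s,w)N^{s+w}$, in which
\[
D(s)=-\frac{\zeta'}{\zeta}(s),\qquad K_k(s,w)=\frac{\Gamma(s)\Gamma(w)}{\Gamma(s+w+k+1)}.
\]
By moving the two lines of integration one after the other, they proved an exact formula for integers $N\ge4$ and all $k>0$. It involves iterated sums and the analytic continuation of a sum over the zeros, and it gives \eqref{LZ} for $k>1/2$. Now let
\[
S_k(N,T)=\sum_a\sum_b\ \res_{s=a}\ \res_{w=b}\ D(s)D(w)K_k(s,w)N^{s+w},
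\]
where $a$ and $b$ run over the poles $1,\rho,0,-1,-2,\dots$ of $D(s)\Gamma(s)$ in the square $|\sigma|\le T$, $|t|\le T$. In \cite[(1.3)]{BKP} it is proposed, on formal grounds, that the case $k=0$ of
\begin{equation}\label{conj}
G_k(N)=\lim_{T\to\infty}S_k(N,T)
\end{equation}
is true. The closest later work known to us is due to Cantarini \cite{Ca}. For even $N$ he obtained a formula for $G_0(N)$ in which an iterated sum over the zeros is combined with incomplete beta functions. The error term in his truncated version contains the ratio of the two heights of truncation, so it does not tend to zero on squares. More general weights are treated by Cantarini, Gambini \& Zaccagnini \cite{CGZ}.

We settle the conjecture \eqref{conj}. Put
\[
N_0=\sqrt2\,e^{\pi/4}=3.1017\ldots
\]

\medskip
{\bf Theorem 1.} {\sl Let $N\ge2$ and $k$ be real numbers.

{\rm(i)} If $N\ge N_0$, then \eqref{conj} holds for every $k\ge0$. If in addition $R(N)=0$, it holds for every $k>-1$.

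{\rm(ii)} If $N\ge4$, then for all other $k$ the sum $S_k(N,T)$ is unbounded as $T\to\infty$.

{\rm(iii)} If $N<N_0$, then $S_k(N,T)$ is unbounded for every $k$.}

\medskip
Part (i) is a consequence of a truncated formula. To state it, let
\[
\alpha(k)=\frac{\sin(\pi k/2)}{\pi k},\qquad\alpha(0)=\frac12,\qquad\omega(k)=\frac{\cos(\pi(2k+1)/4)}{2^k\pi^{3/2}},
\]
\[
R_k(N)=\sum_{m+n=N}\Lambda(m)\Lambda(n)\Big(\frac{\max(m,n)}N\Big)^k.
\]

\medskip
{\bf Theorem 2.} {\sl Let $N\ge N_0$ and $k$ be real numbers. For $T\ge2$ we have
\[
S_k(N,T)=G_k^-(N)+\alpha(k)R_k(N)T^{-k}-\omega(k)\Lambda(N/2)^2T^{-k-1/2}+E_k(N,T)
\]
with $E_k(N,T)\ll_{k,N}T^{-k-1}\log T$. For every fixed $N\ge4$ and every $k$, the error $E_k(N,T)$ is not $o(T^{-k-1}\log T)$. If $N$ is an integer and $k>-1$, then}
\begin{equation}\label{unif}
E_k(N,T)\ll_k N^2T^{-k-1}\log N\,\log(NT).
\end{equation}

\medskip
The pairs of non-trivial zeros can be separated from the other residues. Define
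\[
\theta_0(x)=\begin{cases}
\displaystyle\sum_{n\le1/x}\frac{\Lambda(n)}n+\log x+\gamma_0-\frac12\log\frac{1+x}{1-x}&\text{if }0<x<1,\\[3mm]
\frac12(\gamma_0-\log4\pi)&\text{if }x=1,\\[1mm]
-\log2\pi-\frac12\log(1-x^{-2})&\text{if }x>1,
\end{cases}
\]
where a term with $n=1/x$ is halved. For $k>0$ let $\theta_k(x)=\Gamma(k)^{-1}\int_0^x\theta_0(\xi)(x-\xi)^{k-1}\dd\xi$. Finally, put
\[
C_k(N)=\sum_{\nu\ge0}\sum_{\nu'\ge0}\ \res_{s=-\nu}\ \res_{w=-\nu'}D(s)D(w)K_k(s,w)N^{s+w}.
\]

\medskip
{\bf Theorem 3.} {\sl Let $N\ge4$ and $k\ge0$ be real numbers. Then the limit $B_k(N)$ exists, the series $C_k(N)$ converges absolutely, and
\[
G_k(N)=\frac{N^2}{\Gamma(k+3)}-2A_k(N)+B_k(N)+\frac2{N^k}\sum_{n<N}\Lambda(n)\theta_k(N-n)-C_k(N).
\]
In particular, \eqref{LZ} holds for integers $N\ge4$ and all $k\ge0$.}

\medskip
Two cases of Theorem 2 deserve to be written out. For $k=0$ and integers $N\ge4$ it reads
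\[
G_0(N)=S_0(N,T)+\frac{\Lambda(N/2)^2}{\sqrt{2\pi^3T}}+O\Big(\frac{N^2\log N\log(NT)}T\Big).
\]
This matches the truncated formula for $\psi(x)$, except that convergence is slower when $N$ is twice a prime power. For $k=-1$ it reads
\[
S_{-1}(N,T)=\frac{NT}\pi\sum_{m+n=N}\frac{\Lambda(m)\Lambda(n)}{\max(m,n)}-\sqrt{\frac{2T}{\pi^3}}\,\Lambda(N/2)^2+O_N(\log T).
\]
This detects sums of two prime powers in the way that Landau's formula \cite{La} for $\sum_{|\gamma|\le T}x^\rho$ detects prime powers. The only case not covered by Theorem 1 is $N_0\le N<4$ with $k\le-1$, where $G_k(N)=0$. We do not pursue it.

The double Mellin transform is taken from \cite{BKP}. The new point is that both variables are truncated at once. At $k=0$ the pairs of zeros of height about $T$ have total absolute value of order $T^{1/2}\log^2T$, so cancellation is needed. It comes from stationary phase along the edges of the square of integration, together with a recurrence in $k$ that reduces the whole integral to its edges. The number $N_0$ arises from the interaction of the poles near $-T$ with the zeros near $\pm iT$.

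\section{The auxiliary functions}

{\bf 2.1. Two propositions.} For $x,y>0$ let
\begin{align*}
J_k(w;x)&=\frac1{2\pi i}\int_{c-iT}^{c+iT}K_k(s,w)x^{-s}\dd s,\\
I_k(x,y)&=\frac1{2\pi i}\int_{c-iT}^{c+iT}J_k(w;x)y^{-w}\dd w.
\end{align*}
Thus $I_k$ is symmetric in $x$ and $y$. We write $\xi_+^k$ for $\xi^k$ if $\xi>0$, and for $0$ otherwise. Our main tool is a truncated Perron formula for the triangle.

\medskip
{\bf Proposition 1.} {\sl Let $k$ be real, let $j$ be the least positive integer with $k+j>0$, let $1\le c\le2$, and let $T$ be large in terms of $k$. The following hold with constants depending only on $k$.

{\rm(a)} If $x+y\ne1$, then
\[
I_k(x,y)=\frac{(1-x-y)_+^k}{\Gamma(k+1)}+O\Big(\frac{T^{-k-1}}{(xy)^c}\Big)+O\Big(\frac{T^{-k-1}}{\sqrt{xy}\,|1-x-y|^j}\Big),
\]
and the last term may be omitted when $x+y>2$.

{\rm(b)} If $x+y=1$ and $x\ne y$, then
\[
I_k(x,y)=\alpha(k)\max(x,y)^kT^{-k}+O\Big(\frac{T^{-k-1}}{(xy)^c(x-y)^2}\Big).
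\]

{\rm(c)} We have $I_k(\frac12,\frac12)=\alpha(k)(2T)^{-k}-\omega(k)T^{-k-1/2}+O(T^{-k-1})$.}

\medskip
The poles at the non-positive integers are collected in the function
\[
W_k(w)=\sum_{\nu\ge0}\ \res_{s=-\nu}D(s)K_k(s,w)N^{s+w}.
\]
Apart from the term $\nu=0$ and a factor $\Gamma(w)N^w$, this is the function $T_N(w+k)$ of \cite{BKP}. The bound below is a variant of Proposition 1 of that paper, and it rests on the same partial fraction expansion.

\medskip
{\bf Proposition 2.} {\sl Let $N\ge2$ and $k$ be real. Then $W_k(w)$ is holomorphic for $w\ne0,-1,-2,\dots$, and
\begin{equation}\label{Wbound}
W_k(w)\ll_{k,N}(N-\tfrac32)^u\,|w|^{-k}\,\frac{\log|v|}{|v|}\qquad(u\le2,\ |v|\ge4).
\end{equation}
If $k\ge0$ and $u>0$, then}
\begin{equation}\label{Wint}
W_k(w)=N^{-k}\int_0^N\theta_k(x)(N-x)^{w-1}\dd x.
\end{equation}

\medskip
We record some standard facts. Let $\Omega$ be the set of points at distance at least $1/4$ from $0,-1,-2,\dots$, and let $\Psi=\Gamma'/\Gamma$. For bounded $z$, Stirling's formula and the reflection formula give
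\begin{equation}\label{ratio}
\Gamma(s)/\Gamma(s+z)\ll|s|^{-\Re z}\qquad(s\in\Omega).
\end{equation}
The functional equation of $\zeta(s)$ gives
\begin{equation}\label{FE}
D(s)=-D(1-s)-\log2\pi+\Psi(1-s)-\frac\pi2\cot\frac{\pi s}2,
\end{equation}
so that $D(s)\ll\log(2+|s|)$ for $s\in\Omega$ with $\sigma\le-1/2$.

For a function $A$ on an interval, let $\|A\|$ be the sum of $\sup|A|$ and the total variation of $A$. This norm is submultiplicative. For real $\phi$, Lemmas 4.2 and 4.4 of \cite{Ti} and partial integration show that
\begin{equation}\label{vdC}
\int A(t)e^{i\phi(t)}\dd t\ll\begin{cases}\|A\|\lambda^{-1}&\text{if $\phi'$ is monotonic and $|\phi'|\ge\lambda>0$},\\ \|A\|\lambda^{-1/2}&\text{if $\phi''\ge\lambda>0$}.\end{cases}
\end{equation}

\medskip
{\bf 2.2. Estimating the kernel.} In Subsections 2.2--2.5, unless we say otherwise, $k$ is a complex number in an arbitrary fixed disc about the origin, $\kappa=\Re k$, and $1/2\le c\le2$. The number $T$ is large, and $q=2+C/T$ with a sufficiently large constant $C$. Constants may depend on the disc.

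Let $b$ be a bounded complex number. For $1\le t\le T$, Stirling's formula gives
\begin{equation}\label{stir}
K_k(c+it,b+iT)=\sqrt{2\pi}\,i^{-k-3/2}\,\frac{t^{c-1/2}\,T^{b-1/2}}{(t+T)^{c+b+k+1/2}}\,e^{i\varphi(t)}\big(1+\eta(t)\big),
\end{equation}
where $i^z=e^{\pi iz/2}$ and
\[
\varphi(t)=t\log t+T\log T-(t+T)\log(t+T),\qquad\eta(t)\ll t^{-1},\qquad\eta'(t)\ll t^{-2}.
\]
The bound for $\eta'$ comes from Cauchy's inequality, since Stirling's formula holds in a sector. For $t\le0$ the exponential factors of the three gamma functions combine to $e^{-\pi|t|}$, and $T/(1+|t|)\le1+T-|t|\le 2T$ when $|t|\le T$. Hence
\begin{equation}\label{neg}
K_k(c+it,b+iT)\ll T^{-c-\kappa-1}e^{-|t|}\qquad(-T\le t\le1).
\end{equation}

\medskip
{\bf Lemma 2.1.} {\sl Let $\sigma,u\le3$. If $|t|$ and $|v|$ lie in $[T-1,T+1]$, then
\begin{equation}\label{corner}
K_k(s,w)\ll T^{-\kappa-3/2}q^{|\sigma|+|u|}.
\end{equation}
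If $s,w\in\Omega$ and $|t|,|v|\le H$, then}
\begin{equation}\label{strip}
K_k(s,w)\ll_H(5/2)^{|\sigma|+|u|}.
\end{equation}

\medskip
{\it Proof.} Write $s=s_0-\nu$ and $w=w_0-\nu'$ with integers $\nu,\nu'\ge0$ and $2<\Re s_0,\Re w_0\le3$. Then
\[
K_k(s,w)=K_k(s_0,w_0)\prod_{l=1}^{\nu+\nu'}\frac{s_0+w_0+k+1-l}{d_l},
\]
where $d_1,d_2,\dots$ are the numbers $s_0-m$ $(1\le m\le\nu)$ and $w_0-m$ $(1\le m\le\nu')$, arranged so that $m$ is non-decreasing. Each $m$ occurs at most twice, so $d_l$ has $m\ge l/2$.

In the first case $|d_l|\ge|iT-l/2|-4$, while the $l$-th numerator has modulus at most $2|iT-l/2|+O(1)$. So each factor has modulus at most $q$. By Stirling's formula, $K_k(s_0,w_0)$ is $O(T^{-\kappa-3/2})$ if $tv>0$ and is exponentially small otherwise.

In the second case $K_k(s_0,w_0)\ll_H1$. The $l$-th factor has modulus at most $(l+O_H(1))/\max(1/4,l/2-3)$, which tends to $2$. \fine

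\medskip
{\bf 2.3. The integral along an edge.}

\medskip
{\bf Lemma 2.2.} {\sl Let $u\le3$ and $T-1\le|v|\le T+1$. Then
\begin{align}
J_k(w;x)&\ll x^{-c}(1+|u|)q^{|u|}\,T^{-\kappa-1}&&(x>0),\label{edge1}\\
J_k(w;x)&\ll x^{-c}(1+|u|)q^{|u|}\,T^{-\kappa-3/2}\frac x{2x-1}&&(x>1/2).\label{edge2}
\end{align}}

{\it Proof.} By conjugation we may suppose that $v>0$. Write $w=b+iT-\nu$ with $2<\Re b\le3$, $|\Im b|\le1$ and an integer $0\le\nu\le|u|+3$. Then
\[
K_k(c+it,w)=K_k(c+it,b+iT)P(t),\qquad P(t)=\prod_{l=1}^\nu\Big(1+\frac{c+it+k+1}{b+iT-l}\Big).
\]
On $[-T,T]$ each factor has modulus at most $q$ and derivative $O(1/T)$. Hence $\|P\|\ll(1+\nu)q^\nu$.

By \eqref{neg}, the range $t\le1$ contributes $O(x^{-c}q^\nu T^{-\kappa-3/2})$, which is acceptable in both estimates. On $[1,T]$, formula \eqref{stir} puts the integrand in the form $Ae^{i\phi}$ with
\[
\|A\|\ll x^{-c}(1+\nu)q^\nu T^{-\kappa-3/2},\qquad\phi(t)=\varphi(t)-t\log x.
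\]
Here
\[
\phi'(t)=\log\frac t{x(t+T)}\le-\log2x,\qquad\phi''(t)=\frac T{t(t+T)}\ge\frac1{2T}.
\]
Both estimates follow from \eqref{vdC}, since $\log2x\ge(2x-1)/(2x)$. \fine

\medskip
If $x<1/2$ and $w\in\Omega$, then \eqref{ratio} allows us to move the segment defining $J_k(w;x)$ to $\sigma=-\infty$. The residues form a binomial series, and we get
\begin{equation}\label{left}
J_k(w;x)=\frac{\Gamma(w)(1-x)^{w+k}}{\Gamma(w+k+1)}+\sum_\pm\frac{\pm1}{2\pi i}\int_{-\infty\pm iT}^{c\pm iT}K_k(s,w)x^{-s}\dd s.
\end{equation}
For $x=1/2$ the stationary point is an end point of the segment, and we need two terms of the asymptotic expansion.

\medskip
{\bf Lemma 2.3.} {\sl Let $1\le c\le2$ and $w=b\pm iT$, with $b$ a bounded complex number. Then}
\[
2^wJ_k(w;\tfrac12)=2^{-k-1}\Big\{(\pm iT)^{-k-1}\pm\frac i{\sqrt\pi}\big(b-c+k+\tfrac12\big)(\pm iT)^{-k-3/2}\Big\}+O(T^{-\kappa-2}).
\]

\medskip
{\it Proof.} It suffices to take the upper sign. Put $t=T\xi$. By \eqref{stir} and \eqref{neg}, the left hand side equals
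\begin{equation}\label{half}
\frac{i^{-k-3/2}}{\sqrt{2\pi}}\,T^{-k-1/2}\int_{1/T}^1g(\xi)\big(1+\eta(T\xi)\big)e^{iTf(\xi)}\dd\xi+O(T^{-\kappa-2}),
\end{equation}
where
\[
g(\xi)=\frac{2^{b+c}\,\xi^{c-1/2}}{(1+\xi)^{b+c+k+1/2}},\qquad f(\xi)=\xi\log\xi-(1+\xi)\log\frac{1+\xi}2.
\]
On $(0,1]$ we have $f''\ge1/2$, and $f'$ vanishes only at $1$. The function $g(\xi)\eta(T\xi)$ has norm $O(T^{-1/2})$ on $[1/T,1/2]$ and norm $O(T^{-1})$ on $[1/2,1]$. By the two cases of \eqref{vdC}, it contributes $O(T^{-3/2})$ to the integral.

Use a fixed smooth partition of unity to write $g=g_1+g_2$, with $g_1=0$ for $\xi\ge3/4$ and $g_2=0$ for $\xi\le1/2$. Since $c\ge1$, we have $(g_1/f')^{(l)}\ll\xi^{1/2-l}$ for $l=0,1,2$. One integration by parts leaves a boundary term $O(T^{-3/2})$ and an amplitude $T^{-1}(g_1/f')'$ of norm $O(T^{-1/2})$. By \eqref{vdC}, the contribution of $g_1$ is therefore $O(T^{-3/2})$.

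In the integral of $g_2$ we substitute $f(\xi)=\lambda^2/4$ with $\lambda\ge0$. Since $f(1-h)=h^2/4+h^3/8+O(h^4)$, this is a smooth change of variable, and $1-\xi=\lambda-\lambda^2/4+O(\lambda^3)$. The new amplitude $g_2(\xi)|\mathrm d\xi/\mathrm d\lambda|$ is smooth, has bounded support, and equals
\[
2^{-k-1/2}\Big(1+\frac\lambda2\big(b-c+k+\tfrac12\big)+O(\lambda^2)\Big).
\]
For a smooth amplitude $a$ of bounded support, the stationary phase expansion at an end point is
\[
\int_0^\infty a(\lambda)e^{iT\lambda^2/4}\dd\lambda=a(0)\sqrt{\frac{\pi i}T}+\frac{2ia'(0)}T+O(T^{-3/2}).
\]
Inserting this into \eqref{half} proves the lemma. \fine

\medskip
{\bf 2.4. A recurrence. Points off the hypotenuse.} The relation $\Gamma(z+1)=z\Gamma(z)$ gives
\[
K_k(s,w)-K_k(s+1,w)-K_k(s,w+1)=(k+1)K_{k+1}(s,w).
\]
In $yI_k(x,y)$ move the $w$-segment one unit to the right, and in $xI_k(x,y)$ do the same with the $s$-segment. No pole is crossed, and we obtain
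\begin{equation}\label{rec}
(1-x-y)I_k(x,y)=(k+1)I_{k+1}(x,y)+U_k(x,y)+U_k(y,x),
\end{equation}
where, by \eqref{edge1},
\begin{equation}\label{U}
U_k(x,y)=\sum_\pm\frac{\pm1}{2\pi i}\int_{c\pm iT}^{c+1\pm iT}J_k(w;x)y^{1-w}\dd w\ll\frac{1+y}{(xy)^c}\,T^{-\kappa-1}.
\end{equation}

We now prove Proposition 1(a). Let $k$ be real and $x+y\neq1$, and put
\[
\mathcal E_k=I_k(x,y)-\frac{(1-x-y)_+^k}{\Gamma(k+1)},\qquad\Delta=\frac{1+x+y}{|1-x-y|}\ge1.
\]
By \eqref{rec} and \eqref{U},
\begin{equation}\label{down}
\mathcal E_k\ll\Delta\big(|\mathcal E_{k+1}|+(xy)^{-c}T^{-k-1}\big).
\end{equation}
Suppose first that $k>1/2$. By Dirichlet's integral, $K_k(s,w)$ is the double Mellin transform of $(1-x-y)_+^k/\Gamma(k+1)$. By \eqref{stir} and \eqref{neg} it is $O((1+|t|+|v|)^{-k-3/2})$ for $\sigma=u=c$, hence integrable. Mellin inversion shows that $\mathcal E_k\to0$ as $T\to\infty$. By \eqref{down} the same is then true for all $k>0$.

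The derivative $\partial I_k/\partial T$ is a sum of four integrals along the edges of the square, and is $O((xy)^{-c}T^{-k-1})$ by \eqref{edge1}. Integrating from $T$ to $\infty$ gives $\mathcal E_k\ll(xy)^{-c}T^{-k}$ for $k>0$. For arbitrary real $k$ we apply this to $k+j$ and then use \eqref{down} $j$ times. The result is
\begin{equation}\label{off}
\mathcal E_k\ll(xy)^{-c}\Delta^jT^{-k-1}\qquad(1/2\le c\le2).
\end{equation}
If $x+y>2$, then $\Delta<3$ and (a) follows. If $x+y\le2$, we move the two segments of integration, one after the other, to the abscissa $1/2$. By \eqref{edge1} this changes $I_k$ by $O((xy)^{-c}T^{-k-1})$. Now (a) follows from the case $c=1/2$ of \eqref{off}.

\medskip
{\bf 2.5. Points on the hypotenuse.} Let $x+y=1$ and $1\le c\le2$, and let $k$ be complex again. Then \eqref{rec} becomes
\begin{equation}\label{hyp}
kI_k(x,y)=-U_{k-1}(x,y)-U_{k-1}(y,x).
\end{equation}
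For $x=y=1/2$ we insert Lemma 2.3, with $k-1$ in place of $k$, into the definition of $U_{k-1}$. Since $\int_c^{c+1}(b-c+k-\frac12)\dd b=k$, we find that
\[
k\big\{I_k(\tfrac12,\tfrac12)-\alpha(k)(2T)^{-k}+\omega(k)T^{-k-1/2}\big\}\ll T^{-\kappa-1}.
\]
The expression in braces, multiplied by $T^{k+1}$, is an entire function of $k$. It is $O(1)$ for $|k|\ge1$ in our disc, and hence also for $|k|\le1$ by the maximum principle. This proves (c). In the same way, \eqref{hyp} and \eqref{U} give
\begin{equation}\label{crude}
I_k(x,y)\ll(xy)^{-c}T^{-\kappa}.
\end{equation}

For (b), let $k$ be real, and by symmetry let $x=(1+\delta)/2$ and $y=(1-\delta)/2$ with $\delta>0$. If $T<C\delta^{-2}$, the assertion follows from \eqref{crude}. Otherwise $qy\le1-\delta/2$. We insert \eqref{left}, with $y$ in place of $x$, into $I_k(y,x)$ and exchange the integrations. As $1-y=x$, this gives
\[
I_k(x,y)=\frac{x^k}{2\pi i}\int_{c-iT}^{c+iT}\frac{\Gamma(s)\dd s}{\Gamma(s+k+1)}+\sum_\pm\frac{\pm1}{2\pi i}\int_{-\infty\pm iT}^{c\pm iT}J_k(w;x)y^{-w}\dd w.
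\]
Deform the first path into the semicircle $s=c+Te^{i\vartheta}$, $|\vartheta|\le\pi/2$. There the integrand is $(Te^{i\vartheta})^{-k-1}(1+O(1/T))$, so the first term is $\alpha(k)x^kT^{-k}+O(T^{-k-1})$. By \eqref{edge2}, the other terms are
\[
\ll\frac{T^{-k-3/2}}{x^c\delta}\int_{-\infty}^c(1+|u|)q^{|u|}y^{-u}\dd u\ll\frac{T^{-k-3/2}}{(xy)^c\delta^3}\ll\frac{T^{-k-1}}{(xy)^c\delta^2}.
\]
This completes the proof of Proposition 1. \fine

\medskip
{\bf 2.6. Proof of Proposition 2.} Write each residue in $W_k(w)$ as an integral over $|s+\nu|=1/2$. By \eqref{ratio} and \eqref{FE}, the series converges locally uniformly away from the poles of $\Gamma(w)$. Moreover,
\begin{equation}\label{Wk}
W_k(w)=N^{-k}\frac{\Gamma(w)}{\Gamma(w+k)}W_0(w+k).
\end{equation}
For $u>1$ the same estimates, and $D(0)=-\log2\pi$, show that
\[
W_0(w)=-\frac{N^w}w\log2\pi+\frac1{2\pi i}\int_{(-1/2)}\frac{D(s)}s\,\frac{\Gamma(s+1)\Gamma(w)}{\Gamma(s+w+1)}N^{s+w}\dd s.
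\]
We expand \eqref{FE} into partial fractions. For $-2<\sigma<0$ this gives
\begin{align*}
D(s)&=-D(1-s)-\log2\pi-\gamma_0-\frac1s+\sum_{\nu\ \mathrm{odd}}\Big(\frac1\nu-\frac1{\nu-s}\Big)+\sum_{\nu\ \mathrm{even}}\Big(\frac1\nu-\frac1{\nu+s}\Big)\\
&=s\int_0^\infty\big(\theta_0(x)+\log2\pi\big)x^{-s-1}\dd x,
\end{align*}
where $\nu\ge1$. The second equality is checked term by term, using $\frac12\log\frac{1+x}{1-x}=\sum_{\nu\ \mathrm{odd}}x^\nu/\nu$ for $x<1$ and $-\frac12\log(1-x^{-2})=\sum_{\nu\ \mathrm{even}}x^{-\nu}/\nu$ for $x>1$. The integral converges absolutely, because $\theta_0$ has only a logarithmic singularity at $1$ and, by the prime number theorem,
\begin{equation}\label{PNT}
\theta_0(x)\ll(\log x)^{-2}\qquad(0<x\le1/2).
\end{equation}
Fubini's theorem and Mellin inversion of the beta integral now give \eqref{Wint} for $k=0$ and $u>1$, hence for $u>0$. The case $k>0$ follows from \eqref{Wk} and the beta integral.

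By \eqref{Wk} and \eqref{ratio}, it suffices to prove \eqref{Wbound} for $k=0$ and $u$ bounded above by an arbitrary constant. Split \eqref{Wint} at $x=3/2$. The Taylor series $\theta_0(N-y)=\sum_l a_ly^l$ has radius of convergence $N-1$. So the part with $x\ge3/2$ equals
\[
\sum_{l\ge0}a_l\frac{(N-3/2)^{w+l}}{w+l}.
\]
This provides its continuation, and it is $O((N-\frac32)^u/|v|)$.

The part with $x\le3/2$ is entire, and in it $(N-x)^w\ll(N-\frac32)^u$. The integral of $|\theta_0|$ over the points within $1/|v|$ of $0$ or $1$ is $O(|v|^{-1}\log|v|)$. On the two remaining intervals $\|\theta_0\|\ll\log|v|$, and partial integration gains a factor $1/|w|$. This proves \eqref{Wbound}. \fine

\section{Proof of the theorems}

From now on $k$ is real, and constants may depend on $k$. In Subsections 3.1--3.3 they are independent of $N$ unless we say otherwise. We may suppose that $T$ is large in terms of $k$. Indeed, for bounded $T$ we have $S_k(N,T)\ll N^2$ and $R_k(N)\ll N\log N$, and $G_k^-(N)\ll N^2\log N$ for integers $N$ and $k>-1$. So the upper bounds in Theorem 2 are then trivial.

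\medskip
{\bf 3.1. From the square to the half-strip.} For $N\ge3$, let $S_k^*(N,T)$ be defined like $S_k(N,T)$, but with $a$ and $b$ running over all poles with $|t|\le T$. Integrate over circles of radius $1/2$ and use \eqref{strip}. For $\nu,\nu'\ge-1$, the pair $(-\nu,-\nu')$ then contributes
\begin{equation}\label{real}
\ll N\Big(\frac5{2N}\Big)^{\nu+\nu'}\log(\nu+3)\log(\nu'+3).
\end{equation}
In particular, $C_k(N)$ converges absolutely and is $O(N)$.

For the pairs $(-\nu,\rho)$ we only assume $N\ge2$. Such a pair contributes
\[
r(\nu,\rho)=-\res_{s=-\nu}D(s)K_k(s,\rho)N^{s+\rho}.
\]
Put
\begin{equation}\label{Q}
Q(\nu,\rho)=\frac{(-1)^\nu\,\Gamma(\rho)N^{\rho-\nu}}{\nu!\,\Gamma(\rho-\nu+k+1)}=-\frac{\sin\pi(\rho+k)}\pi\,\frac{\Gamma(\rho)\Gamma(\nu-\rho-k)}{\nu!}N^{\rho-\nu}.
\end{equation}
For large $\nu$ and $|\gamma|\le\nu$ we claim that
\begin{equation}\label{rQ}
r(\nu,\rho)=-Q(\nu,\rho)\big(\log\nu+O(\log N)\big).
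\end{equation}
If $\nu$ is odd, the pole is simple and $D(-\nu)=\log\nu+O(1)$ by \eqref{FE}. If $\nu$ is even, then $\nu!\,\Gamma(s)=(s+\nu)^{-1}+\Psi(\nu+1)+\cdots$. By \eqref{FE}, the principal part of $\nu!\,D(s)\Gamma(s)$ is therefore
\[
-\frac1{(s+\nu)^2}-\frac{\log2\pi+D(\nu+1)}{s+\nu}.
\]
Hence $r/Q=\log N-\Psi(\rho-\nu+k+1)+O(1)$. Since $|\gamma|>1$, the reflection formula gives $\Psi(\rho-\nu+k+1)=\log\nu+O(1)$, and \eqref{rQ} follows.

Let $\rho=\beta+i\gamma$ be any point with $0\le\beta\le1$ and $1\le\gamma\le\nu$. Stirling's formula, applied to the last expression in \eqref{Q}, gives
\begin{equation}\label{Qsize}
|Q(\nu,\rho)|\asymp N^{\beta-\nu}\nu^{-k-3/2}(\gamma/\nu)^{\beta-1/2}e^{F(\nu,\gamma)},
\end{equation}
where
\[
F(\nu,\gamma)=\frac\nu2\log\Big(1+\frac{\gamma^2}{\nu^2}\Big)+\gamma\Big(\frac\pi2-\arctan\frac\gamma\nu\Big).
\]
We have $F(T,T)=T\log N_0$, and for $\gamma\le\nu$
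\[
\frac{\partial F}{\partial\nu}=\frac12\log\Big(1+\frac{\gamma^2}{\nu^2}\Big)\le\log\sqrt2,\qquad\frac{\partial F}{\partial\gamma}=\frac\pi2-\arctan\frac\gamma\nu\ge\frac\pi4.
\]
Suppose that $\gamma\le T\le\nu$. Then $\nu/T\le1+\nu-T$ and $T/\gamma\le1+T-\gamma$. Since $\sqrt2<3/2$ and $\pi/4>1/2$, it follows that
\begin{equation}\label{Qbound}
Q(\nu,\rho)\ll NT^{-k-3/2}\Big(\frac{N_0}N\Big)^T\Big(\frac3{2N}\Big)^{\nu-T}e^{-(T-\gamma)/2}.
\end{equation}
A unit interval below height $T$ contains $O(\log T)$ ordinates. Summing \eqref{real} and \eqref{rQ} over $\nu>T$, we conclude that
\begin{equation}\label{star}
S_k^*(N,T)-S_k(N,T)\ll N^2T^{-k-3/2}\log^2T\qquad(N\ge N_0).
\end{equation}

\medskip
{\bf 3.2. The contour.} Let $N\ge N_0$ and $c=1+1/\log(2N)$, so that $N^c\ll N$ and $D(c)\ll\log N$. For $-1\le\sigma\le2$ and $T\le t\le T+1$ one has
\[
D(s)=-\sum_{|\gamma-t|<1}\frac1{s-\rho}+O(\log T);
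\]
see \cite[Chapter 15]{Da}. Since $1/|s|$ is locally integrable in the plane, the integral of $|D|$ over this rectangle is $O(\log T)$. So there is a $T_1\in[T,T+1]$, not an ordinate, with $\int_{-1}^2|D(\sigma\pm iT_1)|\dd\sigma\ll\log T$. In the rest of the paper $I_k$, $J_k$ and $q$ are formed with $T_1$ in place of $T$, and we may assume $q\le5/2$.

Orient the boundary of the half-strip $\sigma\le c$, $|t|\le T_1$ positively. Let $\mu_1$ be the measure $D(s)\dd s/(2\pi i)$ on its vertical side. Let $\mu_2$ consist of the same measure on the two horizontal sides, together with a unit mass at each zero with $T<|\gamma|\le T_1$. These masses cancel the residues at the zeros that do not belong to $S_k^*(N,T)$. Put $\mu=\mu_1+\mu_2$. By the choice of $T_1$ and by \eqref{FE},
\begin{equation}\label{mass}
|\mu_2|\big(\{s:\ l\le\sigma\le l+1\}\big)\ll\log(T+|l|)\qquad(l\in\mathbb Z).
\end{equation}
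Since $q/N\le5/6$, this implies
\begin{equation}\label{mass2}
\int(1+|\sigma|)q^{|\sigma|}N^\sigma\dd|\mu_2|(s)\ll N\log T.
\end{equation}

Cut the half-strip at $\sigma=-L-1/2$ with $L\in\mathbb N$, and apply the residue theorem in both variables. By \eqref{strip}, all terms involving the left side vanish as $L\to\infty$. Therefore
\begin{equation}\label{mumu}
S_k^*(N,T)=\iint K_k(s,w)N^{s+w}\dd\mu(s)\dd\mu(w).
\end{equation}
By \eqref{corner} and \eqref{mass2}, the measure $\mu_2\times\mu_2$ contributes $O(N^2T^{-k-3/2}\log^2T)$. On the vertical side we expand $D(s)$ into its Dirichlet series, so that
\begin{equation}\label{mu1}
\int K_k(s,w)N^s\dd\mu_1(s)=\sum_n\Lambda(n)J_k(w;n/N).
\end{equation}
By \eqref{edge1} and \eqref{mass2}, the two mixed products contribute $O(N^cD(c)\,T^{-k-1}N\log T)$. Together with \eqref{star}, this yields
\begin{equation}\label{main}
S_k(N,T)=\sum_{m,n}\Lambda(m)\Lambda(n)I_k\Big(\frac mN,\frac nN\Big)+O\big(N^2T^{-k-1}\log N\log T\big).
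\end{equation}

\medskip
{\bf 3.3. The truncated formula.} Insert Proposition 1 into \eqref{main}. Its main terms add up to those of Theorem 2, with $T_1$ in place of $T$. Replacing $T_1$ by $T$ costs $O(T^{-k-1}N\log N)$.

The first error term in (a) contributes
\[
\ll T^{-k-1}N^{2c}D(c)^2\ll T^{-k-1}N^2\log^2N.
\]
The other error terms involve only pairs with $m+n\le2N$, so they total $O_N(T^{-k-1})$. Hence $E_k(N,T)\ll_NT^{-k-1}\log T$. As $\alpha(0)R_0(N)=\frac12R(N)$, Theorem 1(i) follows.

Now let $N$ be an integer and $k>-1$, so that $j=1$. By Chebyshev's estimate, $\sum_{m+n=l}\Lambda(m)\Lambda(n)(mn)^{-1/2}\ll\log l$. So the second error term in (a) contributes
\[
\ll T^{-k-1}N^2\sum_{l\le2N,\ l\ne N}\frac{\log N}{|N-l|}\ll T^{-k-1}N^2\log^2N.
\]
In (b), the pairs with $|m-n|\ge N/2$ are covered by the estimate for the first error term in (a). The other pairs have $xy\gg1$ and contribute $\ll T^{-k-1}N^2\log^2N\sum_{h\ge1}h^{-2}$. Part (c) contributes $O(T^{-k-1}\log^2N)$. This proves \eqref{unif}.

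\medskip
{\bf 3.4. Separating the pairs of non-trivial zeros.} From here on $N$ is fixed, and constants may depend on it. Let $N\ge4$ and $k\ge0$. By the argument for \eqref{mumu}, the pairs in $S_k^*(N,T)$ with $a\in\{0,-1,\dots\}$ contribute $\int W_k\dd\mu$. Inclusion and exclusion give
\[
S_k^*(N,T)=\frac{N^2}{\Gamma(k+3)}-2A_k(N,T)+B_k(N,T)+2\int W_k\dd\mu-C_k(N),
\]
where $A_k(N,T)$ and $B_k(N,T)$ are the partial sums over the zeros of height at most $T$. The left side tends to $G_k(N)$ by Theorem 1(i) and \eqref{star}. The series $A_k(N)$ converges absolutely, and $\int W_k\dd\mu_2\ll T^{-1}\log^2T$ by \eqref{Wbound} and \eqref{mass}. For the formula in Theorem 3 it thus remains to show that
\begin{equation}\label{inv}
\sum_n\frac{\Lambda(n)}{2\pi i}\int_{c-iT_1}^{c+iT_1}W_k(w)n^{-w}\dd w\longrightarrow N^{-k}\sum_{n<N}\Lambda(n)\theta_k(N-n).
\end{equation}

Let $k>0$. Then $W_k$ is integrable on $u=c$, by \eqref{Wbound}. Also $\theta_k$ is continuous on $[0,\infty)$ with $\theta_k(0)=0$, because $\theta_0$ is locally in $L^p$ for every $p<\infty$. So \eqref{inv} follows from \eqref{Wint} by Mellin inversion.

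Let $k=0$, and put $\theta_0(x)=0$ for $x\le0$. By \eqref{Wint}, the $n$-th term on the left of \eqref{inv} is
\[
\Lambda(n)\int_{-\infty}^\infty g_n(\lambda)\frac{\sin T_1\lambda}{\pi\lambda}\dd\lambda,\qquad g_n(\lambda)=\theta_0(N-ne^\lambda)e^{c\lambda}.
\]
The function $g_n$ is integrable. For $n\ge2N$ it is supported in $\lambda\le-\log2$, so the integral is $O(n^{-c})$ uniformly in $T_1$. We may therefore pass to the limit term by term. By Dini's test, the integral tends to $g_n(0)=\theta_0(N-n)$ provided that
\[
\frac{g_n(\lambda)+g_n(-\lambda)-2g_n(0)}\lambda
\]
is integrable near $0$. If $n\ne N,N-1$, this holds because $\theta_0$ is piecewise smooth and takes the mean value at its jumps. If $n=N$, it follows from \eqref{PNT}. If $n=N-1$, then as $\lambda\to0^+$
\[
g_n(\lambda)=\gamma_0+\tfrac12\log(n\lambda/2)+O(\lambda^{1/2}),\qquad g_n(-\lambda)=-\log2\pi-\tfrac12\log(2n\lambda)+O(\lambda^{1/2}).
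\]
The singular terms cancel, and the sum is $2\theta_0(1)+O(\lambda^{1/2})$. This proves \eqref{inv}.

Finally, $\theta_k(x)\ll_k x^k$ for positive integers $x$, and $C_k(N)\ll_k N$ by \eqref{real}. This gives \eqref{LZ} and completes the proof of Theorem 3. \fine

\medskip
{\bf 3.5. Zeros in a unit interval.} For the lower bounds we let $T$ cross an interval in which the zeros are evenly spread.

\medskip
{\bf Lemma 3.1.} {\sl There is a sequence of integers $M\to\infty$ along which, for every entire function $g$ and every $0<h<1$,}
\[
\frac{2\pi}{\log M}\sum_{M<\gamma\le M+h}g\big(\rho-\tfrac12-iM\big)\longrightarrow\int_0^hg(i\tau)\dd\tau.
\]

\medskip
{\it Proof.} Let $\mathcal N(t)$ be the number of zeros with $0<\gamma\le t$, and let $\mathcal L(t)=\frac t{2\pi}\log\frac t{2\pi e}$. Selberg \cite{Se} proved unconditionally that
\[
\int_1^Y\big(\mathcal N(t)-\mathcal L(t)\big)^2\dd t\ll Y\log\log Y,\qquad\sum_{0<\gamma\le Y}|\beta-\tfrac12|\ll Y.
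\]
By averaging, there are arbitrarily large integers $M$ with
\[
\int_{M-1}^{M+2}\big(\mathcal N(t)-\mathcal L(t)\big)^2\dd t+\sum_{M<\gamma\le M+1}|\beta-\tfrac12|\ll\log\log M.
\]
Along these $M$, the non-decreasing functions $\tau\mapsto2\pi(\mathcal N(M+\tau)-\mathcal L(M))/\log M$ tend to $\tau$ in $L^2[-1,2]$. By monotonicity they do so at every point of $[0,1]$. This proves the assertion with $\beta$ replaced by $1/2$, and that replacement changes the sum by $O(\log\log M)$. \fine

\medskip
In the last two subsections $M$ runs through this sequence, $0<h<1$ is fixed, and $\mathcal Z$ denotes the zeros with $M<|\gamma|\le M+h$. We put
\[
V(M,h)=S_k(N,M+h)-S_k(N,M).
\]

\medskip
{\bf 3.6. Sharpness of the error term.} Let $N\ge4$, and form $\mu$ with $T=M$. Passing from $M$ to $M+h$ in \eqref{mumu} amounts to subtracting from $\mu$ a unit mass at each $\rho\in\mathcal Z$. So \eqref{star}, \eqref{corner}, \eqref{mass2} and \eqref{mu1} give
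\[
V(M,h)=-2\sum_{\rho\in\mathcal Z}N^\rho\sum_n\Lambda(n)J_k(\rho;n/N)+O(M^{-k-3/2}\log^2M).
\]
We evaluate $J_k$ by \eqref{edge2} if $n>N/2$, by Lemma 2.3 if $n=N/2$, and by \eqref{left} and \eqref{corner} if $n<N/2$. With an error of the same size, $V(M,h)$ equals
\[
-\frac4{N^kM^{k+1}}\,\Re\Big\{i^{-k-1}\sideset{}{'}\sum_{n\le N/2}\Lambda(n)\sum_{M<\gamma\le M+h}(N-n)^{\rho+k}\Big\},
\]
where the dash means that a term $n=N/2$ is halved. Pass to a subsequence on which each $i^{-k-1}(N-n)^{iM}$ has a limit $\varepsilon_n$, so that $|\varepsilon_n|=1$. By Lemma 3.1,
\[
\frac{M^{k+1}V(M,h)}{\log M}\longrightarrow-\frac2{\pi N^k}\int_0^h\Re\sideset{}{'}\sum_{n\le N/2}\varepsilon_n\Lambda(n)(N-n)^{k+1/2+i\tau}\dd\tau.
\]
The frequencies $\log(N-n)$ are positive and distinct, and the term $n=2$ is present. So the integrand does not vanish identically on $(0,1)$, and for some $h$ we have
\begin{equation}\label{omega}
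|V(M,h)|\gg M^{-k-1}\log M.
\end{equation}
The main terms in Theorem 2 change by only $O(M^{-k-1})$ between $M$ and $M+h$. Hence $E_k(N,T)$ is not $o(T^{-k-1}\log T)$, and Theorem 2 is proved.

If $k\le-1$, then \eqref{omega} shows that $S_k(N,T)$ is unbounded. If $-1<k<0$ and $R(N)>0$, then Theorem 2 gives $S_k(N,T)\sim\alpha(k)R_k(N)T^{-k}\to\infty$. This proves Theorem 1(ii).

\medskip
{\bf 3.7. Divergence below $N_0$.} Let $2\le N<N_0$. By Stirling's formula, the pairs made up of non-trivial zeros and the pole at $1$ contribute at most a fixed power of $M$ to $V(M,h)$. For $\rho\in\mathcal Z$, the sum $\sum_{\nu\ge0}r(\nu,\rho)=-W_k(\rho)$ is also bounded by a fixed power of $M$, by \eqref{Wbound}. Since $V(M,h)$ contains the terms with $\nu\le M$, there is a constant $A$ such that
\[
V(M,h)=-4\,\Re\sum_{M<\gamma\le M+h}\ \sum_{l\ge1}r(M+l,\rho)+O(M^A).
\]
Put $Q_M=Q(M,\frac12+iM)$. By \eqref{Qsize} we have $|Q_M|\asymp M^{-k-3/2}(N_0/N)^M$, which grows exponentially. For fixed $l$, and uniformly for bounded $z$, formula \eqref{Q} and Stirling's formula give
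\[
\frac{Q(M+l,\frac12+iM+z)}{Q_M}\longrightarrow\Big(\frac{1-i}N\Big)^l\Big(\frac N{\sqrt2}\Big)^ze^{-\pi iz/4}.
\]
By \eqref{Qbound} with $T=\gamma$, we also have $Q(M+l,\rho)\ll(3/4)^l|Q_M|$ for all $l\ge1$ and all zeros in the sum. Pass to a subsequence on which $Q_M/|Q_M|$ has a limit $\varepsilon$. Then \eqref{rQ}, dominated convergence and Lemma 3.1 yield
\[
\frac{V(M,h)}{|Q_M|\log^2M}\longrightarrow\frac2\pi\int_0^he^{\pi\tau/4}\,\Re\Big\{\frac{\varepsilon(1-i)}{N-1+i}\Big(\frac N{\sqrt2}\Big)^{i\tau}\Big\}\dd\tau.
\]
Since $N\ne\sqrt2$, the integrand does not vanish identically. So the limit is non-zero for some $h$, and $S_k(N,T)$ is unbounded. This proves Theorem 1(iii). \fine

\begin{thebibliography}{99}

\bibitem{BS} G. Bhowmik, J.-C. Schlage-Puchta, {\sl Mean representation number of integers as the sum of primes}, Nagoya Math. J. {\bf 200} (2010), 27--33.

\bibitem{BKP} J. Br\"udern, J. Kaczorowski, A. Perelli, {\sl Explicit formulae for averages of Goldbach representations}, Trans. Amer. Math. Soc. {\bf 372} (2019), 6981--6999. Numbering refers to arXiv:1712.00737.

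\bibitem{Ca} M. Cantarini, {\sl Explicit formula for the average of Goldbach numbers}, Indian J. Math. {\bf 61} (2019), 253--279; see also arXiv:1801.08475.

\bibitem{CGZ} M. Cantarini, A. Gambini, A. Zaccagnini, {\sl Laplace convolutions of weighted averages of arithmetical functions}, arXiv:2401.07531.

\bibitem{Da} H. Davenport, {\sl Multiplicative Number Theory}, 2nd ed., Springer, 1980.

\bibitem{Fu} A. Fujii, {\sl An additive problem of prime numbers. II}, Proc. Japan Acad. Ser. A {\bf 67} (1991), 248--252.

\bibitem{GS} D. A. Goldston, A. I. Suriajaya, {\sl On an average Goldbach representation formula of Fujii}, arXiv:2110.14250.

\bibitem{La} E. Landau, {\sl \"Uber die Nullstellen der Zetafunktion}, Math. Ann. {\bf 71} (1912), 548--564.

\bibitem{LZ1} A. Languasco, A. Zaccagnini, {\sl The number of Goldbach representations of an integer}, Proc. Amer. Math. Soc. {\bf 140} (2012), 795--804.

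\bibitem{LZ2} A. Languasco, A. Zaccagnini, {\sl A Ces\`aro average of Goldbach numbers}, Forum Math. {\bf 27} (2015), 1945--1960.

\bibitem{Se} A. Selberg, {\sl Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. {\bf 48} (1946), no. 5, 89--155.

\bibitem{Ti} E. C. Titchmarsh, {\sl The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
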